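# Kostant sections for spherical varieties

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth affine spherical variety for a connected reductive group $G$ over $\mathbb C$. The $G$-invariants on the cotangent bundle form a polynomial ring, and the quotient map
$$\psi:T^*X\longrightarrow C:=\mathfrak a^*/W_X$$
is flat ([Kn1], see also [Pa]). A *Kostant section* is a section of $\psi$. The purpose of this paper is to decide when one exists.

For $X=G/H$ this is a question about the $H$-module $\mathfrak h^\perp$, since $C=\mathfrak h^\perp/\!/H$. Kostant [Ko] found a section in the group case, and Kostant–Rallis [KR] found one for symmetric spaces. Their sections are affine linear subspaces of $\mathfrak h^\perp$, i.e., *Weierstrass sections* in the sense of [PV] §8.8. On the other hand, it follows from work of Colarusso–Evens [CE] that there is no section for $(SO_{n+1}\times SO_n)/SO_n$, $n\ge3$.

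An explanation was proposed in terms of relative Langlands duality. Ben-Zvi, Sakellaridis and Venkatesh [BZSV] attach to $X$ a representation $S_X$ of its dual group. In their study of relative Hitchin fibrations, Hameister, Luo and Morrissey [HLM] predict for tempered $X$ that sections exist when $S_X$ is *polarizable*, i.e., of the form $V\oplus V^*$. We prove this prediction for Kostant sections, together with its converse. It follows from a criterion which does not require temperedness.

Call a prime divisor of $C$ *split* if its preimage has a reduced component with irreducible general fibers. Our results are:

* A Kostant section exists if and only if $\psi$ is smooth at one point of $\psi^{-1}(0)$, and if and only if all prime divisors of $C$ are split.
* For $X=G/H$, these conditions are equivalent to the existence of a Weierstrass section in $\mathfrak h^\perp$.
* Let $X=G/H$ be factorial, which is no restriction when $H$ is connected. Then the following are equivalent:
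  * There is a Kostant section.
  * No color of type $T$ has a valuation which is $W_X$-conjugate to its negative.
  * The valuation of every color of type $T$ is non-zero on some character of $G$.
* If moreover $X$ is tempered and has no roots of type $N$, then there is a Kostant section if and only if $S_X$ is polarizable.

No classification is used. We treat only cotangent bundles, and we make no claim about the Fourier–Mukai conjectures of [HLM].

The construction has three steps. First, we keep one component over each divisor of $C$ and delete the others. What remains is affine and therefore still meets $\psi^{-1}(0)$. Next, we intersect it with the preimage of a Slodowy slice, which gives a fibration over $C$ whose general fibers are tori. Finally, we trivialize this fibration over $\mathfrak a^*$ and descend.

The last step uses the invariant collective flows of [Kn2], [Kn3]. Similar cocycle arguments occur in [DG] and [Kn4]. That the divisors with reducible fibers should be given by colors is the content of the "matching divisors" conjecture of [HLM], where a proof by Ben-Zvi–Sakellaridis–Venkatesh in the strongly tempered case is announced.

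**Notation:** 1. We fix a Borel subgroup $B=TU$ of $G$. The Weyl group is $W$, with longest element $w_0$. Lie algebras are written in fraktur, and $\mathfrak g^*$ is identified with $\mathfrak g$.

2. We put $M:=T^*X$. The moment map $\mu:M\to\mathfrak g^*$ sends $\alpha\in T_x^*X$ to $\xi\mapsto-\alpha(\xi x)$.

3. $\Lambda$ is the lattice of weights of $B$-eigenfunctions $f_\lambda\in\mathbb C(X)$, and $r$ is its rank. We put $\mathfrak a^*:=\Lambda\otimes\mathbb C\subseteq\mathfrak t^*$ and $A:=\operatorname{Hom}(\Lambda,\mathbb C^\times)$. The centralizer of $\mathfrak a^*$ is a Levi subgroup $L$. We let $L_0$ be the kernel of $L\to A$ and put $2n:=\dim G/L$.

4. The image of $\lambda\in\mathfrak a^*$ in $C$ is $[\lambda]$. The fiber of a morphism $Z\to C$ over $c$ is $Z_c$.

## 2. The invariant moment map

We begin with the facts we need from [Kn1] and [Kn2]. For $\lambda\in\mathfrak a^*$ let
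$$\Sigma_\lambda:=\{m\in M\mid \mu(m)=\lambda,\ \psi(m)=[\lambda]\}.$$

**2.1. Theorem** (Knop). *We have $\dim X=n+r$. Moreover:*

*i) There are a reflection group $W_X\subseteq N_W(\mathfrak a^*)/Z_W(\mathfrak a^*)$ preserving $\Lambda$ and a flat morphism $\psi:M\to C=\mathfrak a^*/W_X$ such that $\psi(d\log f_\lambda(x))=[\lambda]$ for $\lambda\in\Lambda$ and $x$ in the open $B$-orbit.*

*ii) $\psi$ is the categorical quotient by $G$ and commutes with scalar multiplication. If $\psi(m)=[\lambda]$, then the semisimple part of $\mu(m)$ is conjugate to $\lambda$.*

*iii) For general $\lambda$, the variety $\Sigma_\lambda$ is one $L$-orbit with isotropy group $L_0$, and $M_{[\lambda]}=G\times^L\Sigma_\lambda$.*

*iv) For general $\lambda$, let $A=L/L_0$ act on $M_{[\lambda]}$ by $lL_0\cdot gm:=glm$, where $m\in\Sigma_\lambda$. With a suitable sign convention, the Hamiltonian flow of $f\in\mathbb C[C]$ on $M_{[\lambda]}$ is the action of $\exp(t\,d_\lambda f)\in A$.*

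The $A$-action depends on $\lambda$ and not only on $[\lambda]$: replacing $\lambda$ by $w\lambda$ twists it by $w$. Its orbits are the fibers of $\mu$ on $M_{[\lambda]}$. Note also that all coadjoint orbits in $\mu(M)$ have dimension at most $2n$.

**2.2. Lemma.** *Let $m$ be a general point of any irreducible component of $\psi^{-1}(0)$. Then $\dim G\mu(m)=2n$.*

*Proof:* Let $\mathcal O\subseteq\mu(M)$ be an orbit. It meets $\lambda+\mathfrak u$ for some $\lambda\in\mathfrak t^*$, and the intersection has dimension $\frac12\dim\mathcal O$ ([CG] Thm. 3.3.7). Over each of the finitely many $B$-orbits of $X$, the set $\mu^{-1}(\lambda+\mathfrak u)$ is empty or a torsor under the conormal bundle. So its dimension is at most $\dim X$. All fibers of $\mu$ over $\mathcal O$ are isomorphic, hence
$$\dim\mu^{-1}(\mathcal O)\le\dim X+\tfrac12\dim\mathcal O.$$
A component of $\psi^{-1}(0)$ has dimension $2\dim X-r=\dim X+n$, and its image lies in finitely many orbits. The assertion follows. ∎

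**2.3. Lemma.** *Let $M'\subseteq M$ be an affine open subset containing the general fibers of $\psi$. Then the Hamiltonian vector field of every $f\in\mathbb C[C]$ is complete on $M'$.*

*Proof:* Call the field $\delta$. We have to show that $\sum_k(\delta^kh)(m)\,t^k/k!$ is entire in $t$ for all $h\in\mathbb C[M']$ and $m\in M'$. By 2.1 iv), the flow is complete on a dense open subset. Choose a holomorphic disc with center $m$ whose boundary lies in this subset. For every $R>0$, the Cauchy estimates give $|\delta^kh|/k!\le c_RR^{-k}$ on the boundary. By the maximum principle, the same bound holds at $m$. ∎

These flows commute and preserve $\mu$ and $\psi$. They combine to a holomorphic action
$$T^*C\times_CM'\to M':(\beta,m)\mapsto e^\beta m.$$
For general $\lambda$, the map $e^\beta$ acts on $M_{[\lambda]}$ as $\exp\tilde\beta\in A$, where $\tilde\beta\in\mathfrak a$ is the pull-back of $\beta$ to $\lambda$.

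## 3. Split divisors

**Definition:** A prime divisor $\Delta\subset C$ is *split* if $\psi^{-1}(\Delta)$ has an irreducible component $E$ such that $\psi$ is smooth at the general point of $E$, and $E_c$ is irreducible for general $c\in\Delta$.

Let $C^\circ\subseteq C$ be the largest open subset over which $\psi$ is smooth and each fiber is one orbit. It is dense and $\mathbb C^\times$-stable. Every divisor meeting $C^\circ$ is split.

**3.1. Theorem.** *The following are equivalent:*

*i) $\psi$ has a section.*

*ii) $\psi$ is smooth at some point of $\psi^{-1}(0)$.*

*iii) Every prime divisor of $C$ is split.*

*If $X=G/H$, they are also equivalent to:*

*iv) Some affine linear subspace of $\mathfrak h^\perp$ maps isomorphically onto $\mathfrak h^\perp/\!/H$.*

The implications iv)$\Rightarrow$i)$\Rightarrow$ii) are clear. We show ii)$\Rightarrow$iii) here and finish the proof in section 5.

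By a *cone* we mean the spectrum of a non-negatively graded affine domain whose degree zero part is $\mathbb C$. An irreducible $\mathbb C^\times$-variety which is equivariantly finite over a cone is again a cone. Its vertex is the only point over the vertex.

*Proof of ii)$\Rightarrow$iii):* Let $\psi$ be smooth at $m\in\psi^{-1}(0)$, and let $\Delta$ be a prime divisor outside $C^\circ$. Then $\Delta$ and its normalization $\Delta^\nu$ are cones. Pull the smooth locus of $\psi$ back to $\Delta^\nu$, and let $E$ be the connected component through $m$. It is normal and $\mathbb C^\times$-stable.

Let $\Delta'$ be the normalization of $\Delta^\nu$ in $\mathbb C(E)$, so that we have $E\to\Delta'\to\Delta^\nu$. A local analytic section of $E\to\Delta^\nu$ through $m$ gives a local section of $\Delta'\to\Delta^\nu$ through the vertex. The vertex is the only point in its fiber, and $\Delta'$ is analytically irreducible there by normality. Hence $\Delta'=\Delta^\nu$. So the general fibers of $E\to\Delta^\nu$ are irreducible. ∎

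*From now until the end of section 5 we assume iii).* For each of the finitely many prime divisors $\Delta$ outside $C^\circ$, choose a component $E$ as in the definition and remove all other components of $\psi^{-1}(\Delta)$. Let $M'$ be what remains of $M$.

**3.2. Lemma.** *The open set $M'$ is affine and $G\times\mathbb C^\times$-stable. The morphism $\psi:M'\to C$ is surjective, and smooth outside codimension two. Its fiber over a general point of any prime divisor is irreducible.*

*Proof:* We removed a $G\times\mathbb C^\times$-stable divisor from a smooth affine variety, so $M'$ is stable and affine. By flatness, every prime divisor of $M$ dominates $C$ or a divisor of $C$. This gives the assertions on smoothness and irreducibility.

An invariant on $M'$ is a rational function on $C$. It has no poles, since every prime divisor of $C$ is dominated by a divisor of $M'$. Thus $M'/\!/G=C$, and an affine quotient map is surjective. ∎

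## 4. The Slodowy reduction

By 3.2 and 2.2 there is $m_0\in M'\cap\psi^{-1}(0)$ such that $e:=\mu(m_0)$ has an orbit of dimension $2n$. Let $S\subseteq\mathfrak g^*$ be a Slodowy slice at $e$. Recall from [Sl] that $S$ has codimension $2n$ and that $G\times S\to\mathfrak g^*$ is smooth. Moreover, there is a cocharacter $\gamma$ of $G$ such that $S$ is stable under $t^2\gamma(t)^{-1}$.

Let $Y$ be the connected component of $\mu^{-1}(S)\cap M'$ containing $m_0$. It is affine. It is stable under the flows $e^\beta$ and under the action
$$t*m:=\gamma(t)^{-1}(t^2m).$$

**4.1. Lemma.** *$Y$ is smooth of dimension $2r$. The morphism $\psi:Y\to C$ is flat, surjective, and smooth outside codimension two. There is a morphism $\kappa:C\to S$ with $\mu=\kappa\circ\psi$ on $Y$. For general $\lambda$, the fiber $Y_{[\lambda]}$ is one free $A$-orbit.*

*Proof:* By base change, $G\times Y\to M'$ is smooth. This gives the smoothness and dimension of $Y$. It also shows that $\psi|_Y$ is flat, and smooth outside codimension two.

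Let $C'$ be the normalization of $C$ in $\mathbb C(Y)$. It is a cone. The morphism $Y\to C'$ is equidimensional with normal target, hence open. Its image is $\mathbb C^\times$-stable and contains the vertex, so it is surjective.

Therefore every prime divisor of $C'$ is dominated by a divisor of $Y$, and $\psi$ is smooth at the general point of the latter. So $C'\to C$ is unramified in codimension one. Since $C$ is an affine space, purity of the branch locus gives $C'=C$. Thus $\psi|_Y$ is surjective with irreducible general fibers.

An orbit in $\mu(M)$ has dimension at most $2n$ and is transversal to $S$, so it meets $S$ in a finite set. Hence $\mu$ takes only finitely many values on each $Y_c$, and it is constant on the general one. This defines $\kappa$ as a rational map, which is regular by faithful flatness. Finally, for general $c$ the set $M_c\cap\mu^{-1}(\kappa(c))$ is one free $A$-orbit. Being connected, it equals $Y_c$. ∎

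Put $\tilde Y:=Y\times_C\mathfrak a^*$. It is Cohen–Macaulay and smooth in codimension one, hence normal. It is irreducible since it is flat over $\mathfrak a^*$ with irreducible general fibers. Over a dense open subset of $\mathfrak a^*$ it is a principal $A$-bundle. The next lemma is where irreducibility of the fibers over divisors enters.

**4.2. Lemma.** *There is a morphism $z:\tilde Y\to A$ which is $A$-equivariant on the general fibers. It is unique up to a constant factor.*

*Proof:* By Hilbert's Theorem 90 there is an equivariant rational map $z$. Let $\mathcal H\subset\mathfrak a^*$ be a prime divisor. All components of $\tilde Y$ over $\mathcal H$ have multiplicity one. We claim that for each $\chi\in\Lambda$ the function $\chi\circ z$ has the same order along all of them.

Let $\lambda_0\in\mathcal H$ be general and $c:=[\lambda_0]$. Put $Z:=G_{\kappa(c)}$ and $F:=M'_c\cap\mu^{-1}(\kappa(c))$. Then $G\times^ZF$ is a locally closed subset of $M'_c$. Since $F\supseteq Y_c$, it has the full dimension $2n+r$. By 3.2 it is irreducible. So $Z$ permutes the irreducible components of $F$ transitively, and the components of $Y_c$ are among them.

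Given two components of $Y_c$, we can therefore choose general points $y,y'$ on them with $y'=g_0y$, $g_0\in Z$. Let $s$ be a local holomorphic section of $Y\to C$ through $y$. Since $G\times Y\to M'$ is smooth at $(1,y')$, we can write $g_0s=g_1s'$. Here $g_1$ is holomorphic with values in $G$, and $s'$ is a local section of $Y\to C$ through $y'$. Thus
$$s'=gs,\qquad g:=g_1^{-1}g_0,$$
where $g$ is holomorphic near $c$ and centralizes $\kappa$.

For general $\lambda$ near $\lambda_0$, the element $g([\lambda])$ is conjugate to some $l\in L$ such that $s'([\lambda])=lL_0\cdot s([\lambda])$. The number $\chi(l)$ is an eigenvalue of $g([\lambda])$ in the simple $G$-module with extremal weight $\chi$. Hence it stays bounded as $\lambda\to\lambda_0$. The same holds for $-\chi$. So $\chi\circ z$ has the same order along $\mathcal H$ on the sections $s$ and $s'$. This proves the claim.

Since $\mathbb C[\mathfrak a^*]$ is factorial, we can multiply $z$ by a rational map $\mathfrak a^*\dashrightarrow A$ so that all these orders vanish. Then $z$ is a morphism, by normality. Two such morphisms differ by a morphism $\mathfrak a^*\to A$, which is constant. ∎

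## 5. Construction of sections

*Proof of 3.1, iii)$\Rightarrow$i):* By the uniqueness in 4.2, there are constants $a_w\in A$ with
$$z(y,w\lambda)=a_w\cdot w\,z(y,\lambda),\qquad w\in W_X.\tag{5.1}$$
Let $s_1,\dots,s_k$ be simple reflections of $W_X$. Choose primitive vectors $\sigma_i\in\Lambda$ with $s_i\sigma_i=-\sigma_i$. Then $\ker\sigma_i\subset A$ is connected and equals $\exp(\mathfrak a^{s_i})$.

For each $i$, choose a general point $\lambda_i$ on the mirror of $s_i$ and a point $y_i\in Y_{[\lambda_i]}$ at which $\psi$ is smooth. The $\sigma_i$ are linearly independent. So after multiplying $z$ by a constant we may assume
$$z(y_i,\lambda_i)\in\ker\sigma_i\quad\text{for all }i.\tag{5.2}$$
Evaluating (5.1) at $(y_i,\lambda_i)$ gives $a_{s_i}=1$. Hence $z$ is $W_X$-equivariant.

For general $\lambda$ there is a unique $y\in Y_{[\lambda]}$ with $z(y,\lambda)=1$. By equivariance it depends only on $[\lambda]$. This defines a rational section $\epsilon:C\dashrightarrow Y$. Since $Y$ is affine, it suffices to show that $\epsilon$ has no pole along any prime divisor $\Delta$.

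Assume first that $\Delta$ is not the image of a mirror. Near a general point of $\Delta$, the map $\mathfrak a^*\to C$ is a local isomorphism and $Y\to C$ has a local holomorphic section $s$. Write
$$z(s([\lambda]),\lambda)=\exp(-\tilde\beta(\lambda))\tag{5.3}$$
with $\tilde\beta$ holomorphic and $\mathfrak a$-valued. Then $\tilde\beta$ is the pull-back of a local holomorphic $1$-form $\beta$ on $C$. The section $e^\beta s$ is holomorphic and agrees generically with $\epsilon$.

Otherwise, $\Delta$ is the image of the mirror of some $s_i$. Take $s$ through $y_i$. By (5.2), we can solve (5.3) near $\lambda_i$ with $\tilde\beta(\lambda_i)\in\mathfrak a^{s_i}$. A local logarithm is determined by one value, so the equivariance of $z$ gives $\tilde\beta(s_i\lambda)=s_i\tilde\beta(\lambda)$. In other words, the $1$-form $\tilde\beta$ is $s_i$-invariant.

Choose linear coordinates in which $s_i$ changes the sign of one coordinate $h$ and fixes the others. The coefficient of $dh$ in $\tilde\beta$ is odd in $h$, and the other coefficients are even. Hence $\tilde\beta$ descends to a holomorphic form $\beta$ near $[\lambda_i]$. Again $\epsilon=e^\beta s$ has no pole. ∎

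*Proof of 3.1, iii)$\Rightarrow$iv):* The action $(y,\lambda)\mapsto(t*y,t^2\lambda)$ on $\tilde Y$ commutes with $A$ and with $W_X$. By 4.2, it multiplies $z$ by $\eta(t)$, where $\eta$ is a $W_X$-invariant cocharacter of $A$. Thus $t*\epsilon([\lambda])=\eta(t)\cdot\epsilon([t^2\lambda])$ for general $\lambda$.

As a linear function on $\mathfrak a^*$, the element $\eta$ lies in $\mathbb C[C]$. Its pull-back to $T^*X$ is linear on the fibers, so its Hamiltonian field $H_\eta$ is the lift of a vector field on $X$. Differentiate the last identity at $t=1$ and let $\lambda$ tend to $0$. We find that the generator of the $*$-action agrees with $H_\eta$ at $v:=\epsilon(0)$.

The difference of these two fields covers a vector field on $X$ and is linear along the fibers. Since it vanishes at $v$, it restricts to a linear endomorphism $\delta$ of the fiber through $v$. We may assume that this fiber is $\mathfrak h^\perp$. Then $\delta v=0$, and $\delta$ multiplies each homogeneous $H$-invariant by twice its degree. The semisimple part $\delta_s$ has the same two properties.

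Now we conclude as in [Ko] and [PV]. The map $\psi|_{\mathfrak h^\perp}$ is smooth at $v$. Let $R$ be a $\delta_s$-stable complement to the kernel of its differential. Then $v+R\to C$ is a graded morphism of positively graded affine spaces which is étale at the vertex. Hence it is an isomorphism. ∎

**Remark:** The section lies in $M'$. So every choice of components as in section 3 is realized by a Kostant section which avoids all the other components.

## 6. The real locus

In this section, $X=G/H$ is affine and $\mathbb C[X]$ is factorial. We determine the non-split divisors.

A *color* is a $B$-stable prime divisor $D\subset X$. Its valuation defines $\theta_D\in\operatorname{Hom}(\Lambda,\mathbb Z)$. By factoriality, $D$ is the divisor of a $B$-eigenfunction. So the $\theta_D$ are primitive and linearly independent, and the colors correspond to the facets of the weight cone
$$Q:=\{\lambda\in\Lambda\otimes\mathbb R\mid\theta_D(\lambda)\ge0\text{ for all }D\}.$$
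Let $\Delta_D\subset C$ be the image of the complex hyperplane $\ker\theta_D$. We call $D$ *regular* if $G_\lambda=L$ for general $\lambda$ in its facet.

We use the following standard facts ([Br], [Lu2] §1).

* The spherical roots are primitive in $\Lambda$ and are non-negative combinations of simple roots of $G$. They form a basis of a root system with Weyl group $W_X$. A spherical root proportional to a simple root $\alpha$ equals $\alpha$ or $2\alpha$.
* Every color is moved by the minimal parabolic subgroup of some simple root $\alpha$ outside $L$.
* If such an $\alpha$ is a spherical root, it moves two colors $D^\pm$, with $\theta_{D^+}+\theta_{D^-}=\alpha^\vee|_\Lambda$ and $\theta_{D^\pm}(\alpha)=1$. These colors are said to be of *type $T$*. Otherwise $\alpha$ moves one color $D$, and $\theta_D$ is a positive multiple of $\alpha^\vee|_\Lambda$.

**6.1. Lemma.** *A color is regular if and only if it is of type $T$. If $\alpha$ is a simple root outside $L$ and $\alpha^\vee$ vanishes on a facet, then $\alpha$ is not a spherical root.*

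*Proof:* If $\alpha^\vee$ vanishes on the facet of $D$, then so do the valuations of all colors moved by $\alpha$. By linear independence, $\alpha$ moves only $D$. So $\alpha$ is not a spherical root, and $\theta_D$ is a positive multiple of $\alpha^\vee$. It is then non-positive on every other simple root lying in $\Lambda$, hence $D$ is not of type $T$. Conversely, a color which is not of type $T$ has $\theta_D$ proportional to some $\alpha^\vee$, so it is not regular. ∎

Choose a maximal compact subgroup $K\subseteq G$ adapted to $T$. Conjugate $H$ so that $K_H:=K\cap H$ is maximal compact in $H$. Let $\mathfrak m\subset\mathfrak h^\perp$ consist of the forms which are imaginary on $\mathfrak k$. Up to a factor $\sqrt{-1}$,
$$M_{\mathbb R}:=K\times^{K_H}\mathfrak m\subset M$$
is the Hamiltonian $K$-manifold $T^*(K/K_H)$. For $m\in M_{\mathbb R}$, let $\lambda(m)$ be the dominant conjugate of $\mu(m)$. It is known that $m\mapsto\lambda(m)$ induces a homeomorphism $M_{\mathbb R}/K\to Q$ (see [Sj] §§4, 7 and [Kn4] §2).

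**6.2. Lemma.** *$\psi(m)=[\lambda(m)]$ for all $m\in M_{\mathbb R}$.*

*Proof:* Let $\lambda\in\Lambda\cap Q$, and let $x$ be a maximum of $|f_\lambda|$ on $K/K_H$. Then $m:=d\log f_\lambda(x)$ lies in $M_{\mathbb R}$. The form $\mu(m)$ lies in $\lambda+\mathfrak u$ and is imaginary on $\mathfrak k$, so it equals $\lambda$. Moreover, $\psi(m)=[\lambda]$ by 2.1 i) and continuity. The general case follows by homogeneity and continuity. ∎

**6.3. Lemma.** *Every non-split divisor $\Delta$ is one of the $\Delta_D$.*

*Proof:* The principal Luna stratum of $C=\mathfrak h^\perp/\!/H$ lies in $C^\circ$. So $\Delta$ is the closure of a stratum of codimension one. Every stratum contains the corresponding orbit type stratum of $\mathfrak m/K_H=M_{\mathbb R}/K$ as a Zariski dense subset ([Sch] §5). Along a real stratum of codimension one, the orbit space is locally a half-space. Hence this stratum lies in $\partial Q$ and contains an open piece of a facet. Now apply 6.2. ∎

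Fix a color $D$ and a general point $\lambda$ of its facet. Choose $m\in M_{\mathbb R}$ with $\mu(m)=\lambda$ as a limit of points whose moment is general in $Q$. Then $K\cap L_0\subseteq K_m$ is a principal isotropy group of the slice representation at $m$. This representation has two descriptions:
$$\mathbb R^{r-1}\oplus N\;\cong\;(\mathfrak k_\lambda/\mathfrak k_m)^*\oplus V.\tag{6.1}$$
On the left, $K_m$ acts trivially on $\mathbb R^{r-1}$ and transitively on the unit sphere of $N$, because the stratum has codimension one. The right side, with $V$ symplectic, comes from the Marle–Guillemin–Sternberg normal form ([Sj] §6). In that normal form, the moment map on the slice is $(\xi,v)\mapsto\lambda+\xi+\mu_V(v)$.

We have $\dim K_m=\dim L_0+\dim N-1$. Comparing dimensions in (6.1) gives
$$\dim G_\lambda/L+\dim V=2(\dim N-1).\tag{6.2}$$
The orbit $Gm$ is closed. By the slice theorem [Lu1], we have as schemes
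$$M_{[\lambda]}\cong G\times^{G_m}\{q=0\},\tag{6.3}$$
where $q$ is the invariant quadratic form on $N_{\mathbb C}$. The general fiber over $\Delta_D$ is isomorphic to this one.

**6.4. Lemma.** *If $D$ is not regular, then $\Delta_D$ is split.*

*Proof:* By (6.2), $\dim N\ge2$. The fiber (6.3) is reduced. It is irreducible unless $\dim N=2$ and $K_m$ acts on $N$ by rotations. Assume that this happens.

Then $V=0$, and $G_\lambda$ has just one positive root $\alpha$ outside $L$. This root is simple. Since $K_m\supseteq K\cap(L,L)$ and $N$ has no fixed vectors, $N$ is a plane in the factor $\mathfrak{su}(2)_\alpha$ of $\mathfrak k_\lambda$. The group $K\cap L_0$ acts trivially on $N$, hence on $\mathfrak{su}(2)_\alpha$. Therefore $\alpha\in\Lambda$.

For a suitably scaled $\xi\in N$, the normal form provides a smooth curve $m(t)$ with $\mu(m(t))=\lambda+t\xi$ and $\lambda(m(t))=\lambda+|t|\alpha$. By 6.2, the map $t\mapsto[\lambda+|t|\alpha]$ is smooth. So the polynomial map $t\mapsto[\lambda+t\alpha]$ is even. It follows that some $w\in W_X$ fixes $\lambda$ and sends $\alpha$ to $-\alpha$. Since $\lambda$ is general in a hyperplane, $w$ is a reflection.

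Thus $\alpha$ is proportional to a non-negative combination of spherical roots, and hence to a single one. Because $\alpha\in\Lambda$, it is itself a spherical root. This contradicts 6.1. ∎

**6.5. Lemma.** *Let $D$ be regular and $\theta:=\theta_D$. The following are equivalent:*

*i) $\Delta_D$ is split.*

*ii) $-\theta\notin W_X\theta$.*

*iii) $\theta(\chi)\ne0$ for some character $\chi$ of $G$ lying in $\Lambda$.*

*Proof:* Here $K_m\subseteq L$. It acts on the slice through the abelian group $K_m/(K\cap L_0)$, and it acts trivially on $\mathfrak k_\lambda/\mathfrak k_m$. So $N$ is symplectic and its sphere is an orbit of an abelian group. Hence $N=V$ is a plane on which $K_m$ acts by rotations. By the normal form, $\mathfrak k_m$ annihilates the facet. So its image in $\mathfrak a$ spans the line $\mathbb C\theta$.

Orbits in $\mu(M)$ have dimension at most $2n$. Therefore $\mu(M_{[\lambda]})=G\lambda$ and $M_{[\lambda]}=G\times^L\Sigma_\lambda$. By (6.3), $\Sigma_\lambda$ has two components $\Sigma^\pm_\lambda$, which meet in the closed $L$-orbit. They are distinguished by the cocharacter $\theta$ of $A$: on $\Sigma_\lambda^+$ it has limits for $t\to0$, and on $\Sigma^-_\lambda$ for $t\to\infty$. The facet is Zariski dense in $\ker\theta$, so this description holds for all general $\lambda\in\ker\theta$.

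Let $E^\pm$ be the closure of the union of these $G\Sigma_\lambda^\pm$. They are irreducible, their union is $\psi^{-1}(\Delta_D)$, and $\psi$ is generically smooth along them. Two general points of $\ker\theta$ have the same image in $C$ precisely when they differ by some $w\in W_X$ with $w\theta=\pm\theta$. A representative of $w$ in $N_G(T)$ then maps $\Sigma_\lambda^+$ to $\Sigma^\pm_{w\lambda}$, with the same sign.

If the minus sign occurs, then $E^+=E^-$ has reducible general fibers. Otherwise $E^+\ne E^-$, and both have irreducible general fibers. This proves i)$\Leftrightarrow$ii).

Assume i). Since $M$ is factorial, $E^+$ is the divisor of a $G$-eigenfunction $f$. Its character $\chi$ is trivial on the general isotropy group $L_0$, so $\chi\in\Lambda$. Let $m\in\Sigma^-_\lambda$ be general. Then $f(m)\ne0$, while $f(\theta(t)m)\to0$ for $t\to\infty$. Hence $\theta(\chi)\neq0$, which is iii).

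Finally, iii) implies ii) because $W_X$ fixes $\chi$. ∎

## 7. Colors and the dual representation

Combining 3.1 with 6.1 and 6.3–6.5, we obtain:

**7.1. Theorem.** *Let $X=G/H$ be affine, spherical and factorial. The following are equivalent:*

*i) $X$ has a Kostant section.*

*ii) The $H$-module $\mathfrak h^\perp$ has a Weierstrass section.*

*iii) No color $D$ of type $T$ satisfies $-\theta_D\in W_X\theta_D$.*

*iv) For every color $D$ of type $T$ there is a character $\chi\in\Lambda$ of $G$ with $\theta_D(\chi)\ne0$.*

**Remark:** This decides the question for every connected reductive spherical subgroup $H$. Indeed, $\mathfrak h^\perp$ and its invariants depend only on the Lie algebras. So we may assume that $G$ is the product of a torus and a simply connected group. Let $H':=(H,H)$ and embed $H$ diagonally in $\tilde G:=G\times H/H'$. Then $\tilde X:=\tilde G/H\cong G/H'$ is spherical and factorial. The module $\mathfrak h^\perp$ only acquires a trivial summand, which does not affect 3.1 ii).

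**7.2. Corollary.** *Let $G$ be semisimple and simply connected, and let $H$ be a connected semisimple spherical subgroup. Then $\mathfrak h^\perp$ has a Weierstrass section if and only if no simple root of $G$ is a spherical root of $G/H$.*

*Proof:* The variety $G/H$ is factorial and $G$ has no non-trivial characters. So 7.1 iv) says that there is no color of type $T$. ∎

**Examples:** 1. For $(GL_{n+1}\times GL_n)/GL_n$ the valuations of the colors have the form $\pm(\varepsilon_i+\varepsilon'_j)$. They are non-zero on the character $\det\otimes\det^{-1}$ only if the two coordinates are taken with opposite signs, so one must use all characters of $G$. Here $\Lambda$ is the full weight lattice, and $\det\otimes1$ pairs non-trivially with every color. So there is a section, as is classically known.

2. For $(Spin_{n+1}\times Spin_n)/Spin_n$, $n\ge3$, all simple roots are spherical roots. So there is no section, in agreement with [CE].

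3. No simple root is a spherical root of $SL_{2n+1}/Sp_{2n}$, $Spin_8/G_2$ or $Spin_9/Spin_7$. So these spaces have Weierstrass sections.

Now assume in addition that $X$ is *tempered*, i.e., $L=T$, and that it has no roots of type $N$. Its dual group $\check G_X$ has weight lattice $\operatorname{Hom}(\Lambda,\mathbb Z)$ and Weyl group $W_X$. Let $\Theta$ be the set of dominant $W_X$-conjugates of the $\theta_D$ with $D$ of type $T$. In this situation, the representation $S_X$ of [BZSV] §4.3 is the direct sum of the simple $\check G_X$-modules whose highest weights are the maximal elements of $\Theta$.

**7.3. Theorem.** *$X$ has a Kostant section if and only if $S_X$ is polarizable.*

*Proof:* The map $m\mapsto-m$ preserves $M_{\mathbb R}$, and $\lambda(-m)=-w_0\lambda(m)$. By 6.2, the map $-w_0$ preserves $Q$ and agrees on $\mathfrak a^*$ with $-w$ for some $w\in W_X$. It permutes the regular facets and hence their primitive inner normals. By 6.1, the set $\Theta$ is stable under duality.

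So $S_X$ is self-dual and multiplicity free. It is therefore polarizable if and only if none of its simple summands is self-dual. If there is a section, this holds by 7.1 iii).

If there is no section, then some $\theta\in\Theta$ vanishes on all characters of $G$ in $\Lambda$. These characters are $W_X$-invariant, so the roots of $\check G_X$ vanish on them too. Hence so does a maximal element $\theta'\ge\theta$ of $\Theta$. By 6.5 we have $-\theta'\in W_X\theta'$, and the summand with highest weight $\theta'$ is self-dual. ∎

**Remark:** If $H$ is connected but $X$ is not factorial, then $S_X$ is obtained by restricting $S_{\tilde X}$ to $\check G_X$. The self-dual summands have trivial central character, so they remain pairwise non-isomorphic. The other summands remain in dual pairs. Thus polarizability is unaffected, and 7.3 holds for $X$ as well.
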